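\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\stops}{{\downarrow}}
\newcommand{\res}{{\upharpoonright}}

\title{The strength of Ramsey's Theorem for exactly large sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlucci and Zdanowski that Ramsey's Theorem for two-colorings of exactly large sets is equivalent over $\RCA_0$ to closure under the $\omega$-jump. The $\omega$-jump is read off from any infinite homogeneous set for one explicit coloring. The verification rests on the finite pigeonhole principle and involves no induction on the jumps. For the converse, we extend a given coloring to smaller sets by a single recursion and then choose a homogeneous set greedily. Neither direction uses Ramsey's Theorem for tuples of a fixed size, Erd\H{o}s--Rado trees, or ordinal notations.
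\end{abstract}

\section{Introduction}

A nonempty finite set $s\subseteq\Nat$ is called {\em exactly large} when $|s|=\min(s)+1$. The notion derives from the largeness condition of Paris and Harrington \cite{PH}. We write $[M]^{!\omega}$ for the family of exactly large subsets of $M$. These sets have unbounded size, but they still obey a partition theorem.

\begin{theorem}[Pudl\'ak--R\"odl \cite{PR}; Farmaki, see \cite{FN}]\label{thm:rt}
Given an infinite $M\subseteq\Nat$ and a coloring $C\colon[\Nat]^{!\omega}\to 2$, there is an infinite $L\subseteq M$ such that $C$ is constant on $[L]^{!\omega}$.
\end{theorem}

This statement is denoted by $\RT(!\omega)$, and $L$ is said to be {\em homogeneous} for $C$. Carlucci and Zdanowski \cite{CZ} proved that over $\RCA_0$ it is equivalent to the existence of the $\omega$-jump of every set, that is, to the system $\ACA_0^+$. Our purpose is to simplify the proof of both implications.

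Two proofs of the lower bound appear in \cite{CZ}. The first constructs a coloring and a decoding machine for each finite jump, by simultaneous recursion. The second adapts a coloring of Dzhafarov and Hirst \cite{DH} to obtain the finite jumps, and reaches the $\omega$-jump by a lemma of Enderton and Putnam \cite{EP}. Both use Ramsey's Theorem in all finite exponents to identify the color of a homogeneous set. The upper bound in \cite{CZ} iterates an effective form of Ramsey's Theorem, itself proved by iterating the Erd\H{o}s--Rado tree construction. Closely related computability-theoretic bounds for barriers go back to Clote \cite{Cl84,Cl86}.

Other routes to the lower bound have been found since. Carlucci, Mainardi and Zdanowski \cite{CMZ} derive the well-ordering principle for $\mathcal X\mapsto\varepsilon_{\mathcal X}$ and invoke its equivalence with $\ACA_0^+$ \cite{AR,MM}. Carlucci, Gjetaj, Le Hou\'erou and Levy Patey \cite{CGLP} show that $\RT(!\omega)$ implies the Free Set and Thin Set Theorems for exactly large sets, and that these already imply $\ACA_0^+$. Carlucci, Volpi and Zdanowski \cite{CVZ} extend the equivalence to exactly $\alpha$-large sets for $\alpha<\Gamma_0$. They prove their lower bound both by a hierarchy of machines and colorings and by well-ordering principles.

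Our lower bound is closest to the second proof in \cite{CZ}. From that proof, and hence from \cite{DH}, we take the nested approximations to the jumps and the idea of comparing them on two consecutive blocks of an exactly large set. There the comparison is made below bounds that move with the first block. We compare only below the minimum of the whole set, as one does in constructing diagonal indiscernibles \cite{PH,KM}. Once the minimum is fixed, a block can behave in only finitely many ways, so two blocks behave alike by the finite pigeonhole principle. This identifies the homogeneous color without any argument that the approximations converge. All the jumps can then be defined at once and checked directly in $\RCA_0$, with no need to derive $\ACA_0$ first.

Our upper bound follows the classical ultrafilter proof of Ramsey's Theorem. The idea of building by recursion just the part of the ultrafilter that is needed comes from Avigad's proof that open sets are Ramsey \cite{Av}. For exactly large sets we arrange the recursion in $\omega$ levels, each costing two jumps.

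\section{$\RT(!\omega)$ without Ramsey's Theorem}\label{sec:comb}

We begin with a combinatorial proof of Theorem \ref{thm:rt}. In Section \ref{sec:upper} we check that this same proof goes through in $\ACA_0^+$.

The letters $s,t,u$ denote finite subsets of $\Nat$, coded by numbers in a standard way. We write $s<t$ if every element of $s$ is less than every element of $t$, and likewise $x<s$ and $s<x$. As usual, $[H]^k$ is the family of $k$-element subsets of $H$.

The {\em rank} of a nonempty set $s$ with $|s|\leq\min(s)+1$ is $\min(s)+1-|s|$. The sets of rank $0$ are the exactly large ones, and we call the sets of positive rank {\em small}. If $s$ is small and $s<x$, then the rank of $s\cup\{x\}$ is one less than that of $s$.

\begin{lemma}\label{lem:ext}
Let $M$ be infinite. Every $C\colon[\Nat]^{!\omega}\to2$ extends to a two-coloring $D$ of the small and the exactly large sets such that any finitely many of the sets
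$$
A_s=\{x\in M : s<x \text{ and } D(s\cup\{x\})=D(s)\},\qquad s\text{ small},
$$
have infinite intersection.
\end{lemma}

\begin{proof}
Order the small sets by rank, and those of equal rank by code. Call this well-ordering $\prec$. For a finite family $F$ of small sets put $A(F)=M\cap\bigcap_{t\in F}A_t$, and write $F\prec s$ if $t\prec s$ for all $t\in F$. Put $B_s=\{x\in M: s<x\text{ and }D(s\cup\{x\})=0\}$. We define $D(s)\in\{0,1\}$ for small $s$ by recursion along $\prec$:
\begin{equation}\label{eq:rule}
D(s)=0\iff B_s\cap A(F)\text{ is infinite for every finite }F\prec s.
\end{equation}
The right side refers only to values of $D$ at sets of lower rank than $s$ and at the finitely many earlier sets of the same rank. So $D$ is well defined.

We show by induction along $\prec$ that $A_s\cap A(F)$ is infinite for every finite $F\prec s$. If $D(s)=0$, then $A_s=B_s$ and this is (\ref{eq:rule}). If $D(s)=1$, pick a finite $F_0\prec s$ with $B_s\cap A(F_0)$ finite. The set $A(F\cup F_0)$ is infinite: either it is $M$, or the induction hypothesis applies to the $\prec$-largest member of $F\cup F_0$. All but finitely many of its elements lie above $s$ and outside $B_s$, and hence in $A_s\cap A(F)$.
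\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rt}]
Take $D$ as in Lemma \ref{lem:ext}. Let $x_k$ be the least element of $M$ above $x_0,\dots,x_{k-1}$ that belongs to $A_s$ for every small $s\subseteq\{x_0,\dots,x_{k-1}\}$, and let $K=\{x_k:k\in\Nat\}$. If $\{a<y_1<\dots<y_a\}\subseteq K$, then $y_{i+1}\in A_{\{a,y_1,\dots,y_i\}}$ for each $i<a$. Therefore
$$
D(\{a\})=D(\{a,y_1\})=\dots=D(\{a,y_1,\dots,y_a\})=C(\{a,y_1,\dots,y_a\}).
$$
So both sets $\{a\in K: D(\{a\})=j\}$, $j<2$, are homogeneous for $C$, and one of them is infinite.
\end{proof}

\section{$\RT(!\omega)$ and closure under the $\omega$-jump}\label{sec:main}

We now prove the main result.

\begin{theorem}[Carlucci--Zdanowski \cite{CZ}]\label{thm:main}
$\RCA_0$ proves the equivalence of the two statements
\begin{enumerate}
\item $\RT(!\omega)$,
\item $\forall X\exists Y(Y=X^{(\omega)})$.
\end{enumerate}
\end{theorem}

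Theorem \ref{thm:lower} gives the implication from 1 to 2, and Theorem \ref{thm:upper} gives the converse. For background on the formal systems see \cite{Sim}.

We write $Z\res x$ for $Z\cap[0,x)$. The expression $\{e\}^Z_x(0)\stops$ means that $e<x$ and that machine $e$ with oracle $Z$ halts on input $0$ in fewer than $x$ steps, querying only numbers below $x$. This condition depends on $Z$ only through $Z\res x$, and it remains true when $x$ is increased. The jump of $Z$ is $Z'=\{e:\exists x\,\{e\}^Z_x(0)\stops\}$. With $Y^{[k]}=\{e:\langle k,e\rangle\in Y\}$, the formula $Y=X^{(\omega)}$ says that\footnote{In \cite{CZ} each $Y^{[k]}$ is required to be the last term of a sequence of $k$ successive jumps starting from $X$. Our condition clearly implies this. Conversely, the axiom in that form yields $\ACA_0$, where such sequences are unique by arithmetical induction and the two conditions coincide.}
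$$
Y^{[0]}=X\quad\text{and}\quad\forall k\;\bigl(Y^{[k+1]}=(Y^{[k]})'\bigr).
$$

\subsection{Lower Bounds}

\begin{theorem}[$\RCA_0$]\label{thm:lower}
For every set $X$ there is an $X$-computable coloring $C\colon[\Nat]^{!\omega}\to2$ such that, if $H$ is any infinite homogeneous set for $C$, then $X^{(\omega)}$ exists and is computable from $X\oplus H$.
\end{theorem}

\begin{proof}
For each finite set $s$ define an approximation $X_s$ to the $|s|$-th jump of $X$ by
$$
X_\emptyset=X,\qquad X_{\{x\}\cup s}=\{e:\{e\}^{X_s}_x(0)\stops\}\quad\text{for }x<s.
$$
For $s\neq\emptyset$ this is a finite set, obtained primitive recursively from $s$ and $X\res\max(s)$.

An {\em $a$-block} is a set of $\lfloor a/2\rfloor$ numbers greater than $a$. Its {\em $a$-type} is the list of the sets $X_u\res a$, where $u$ runs through the initial segments of the block, from the empty one to the whole block. There are at most $2^{a(a+1)}$ $a$-types. An exactly large set with minimum $a$ consists of $a$, followed by two $a$-blocks $s<t$, followed by one more element if $a$ is odd. Let $C$ give it color $1$ if $s$ and $t$ have the same $a$-type, and color $0$ otherwise.

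Let $H$ be infinite and homogeneous. Pick $a\in H$ with $a\geq2$, and take $2^{a(a+1)}+1$ many $a$-blocks $s_0<s_1<\cdots$ in $H$. By the finite pigeonhole principle, two of them have the same $a$-type. Together with $a$, and a further larger element of $H$ if $a$ is odd, they form an exactly large set of color $1$. So the color of $H$ is $1$. Hence, for {\em every} $a\in H$, any two $a$-blocks $s<t$ in $H$ have the same $a$-type. It follows that all $a$-blocks in $H$ have the same $a$-type, since any two can be compared with a third lying above both.

Given $k$ and $e$, let $b=b(k,e)$ be the least element of $H$ greater than $2k+e$. Then $e<b$, and every $s\in[H]^k$ above $b$ is an initial segment of a $b$-block in $H$. So the truth value of $e\in X_s$ is the same for all these $s$. Evaluating it on the first $k$ elements of $H$ above $b$, we obtain by $\Delta^0_1$-comprehension a set $Y\leq_T X\oplus H$ such that
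\begin{equation}\label{eq:Y}
e\in Y^{[k]}\iff e\in X_s\qquad\text{whenever }s\in[H]^k\text{ and }b(k,e)<s.
\end{equation}

We check that $Y=X^{(\omega)}$. Taking $s=\emptyset$ gives $Y^{[0]}=X$. Fix $k$ and $e$, and let $x$ be any element of $H$ above $b(k+1,e)$. Choose $s\in[H]^k$ above $b(k,x)$, so that in particular $x<s$. Since $b(k,d)\leq b(k,x)$ for all $d<x$, (\ref{eq:Y}) gives $X_s\res x=Y^{[k]}\res x$. Applying (\ref{eq:Y}) also to $\{x\}\cup s$, we get
$$
e\in Y^{[k+1]}\iff e\in X_{\{x\}\cup s}\iff\{e\}^{X_s}_x(0)\stops\iff\{e\}^{Y^{[k]}}_x(0)\stops.
$$
This holds for arbitrarily large $x$. Hence $e\in Y^{[k+1]}$ if and only if $e\in(Y^{[k]})'$.
\end{proof}

Note that the last paragraph treats each $k$ separately, with no induction hypothesis. Beyond $\Delta^0_1$-comprehension, the proof uses primitive recursion, the finite pigeonhole principle, and the increasing enumeration of an infinite set, all of which are available in $\RCA_0$. To obtain $X^{(\omega)}$ we apply $\RT(!\omega)$ once, with $M=\Nat$. So the argument also covers the formally weaker version of the principle studied in \cite{CGLP}.

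\subsection{Upper Bounds}\label{sec:upper}

\begin{theorem}[$\RCA_0$]\label{thm:upper}
If every set has an $\omega$-jump, then $\RT(!\omega)$ holds.
\end{theorem}

\begin{proof}
Every set has a jump, so we have $\ACA_0$, that is, arithmetical comprehension and induction. We also have arithmetical induction along $\prec$, since among the counterexamples we can minimize first the rank and then the code. These principles suffice for everything in Section \ref{sec:comb} except the existence of an extension $D$ of $C$ satisfying (\ref{eq:rule}), which we now prove.

Let $P=M\oplus C$ and $Y=P^{(\omega)}$. An {\em $n$-extension} is a two-coloring of the sets of rank at most $n$ that extends $C$ and satisfies (\ref{eq:rule}) at every small set in its domain. This is an arithmetical condition. By induction along $\prec$, an $n$-extension and an $m$-extension agree wherever both are defined.

If $G$ is an $n$-extension, then $(P\oplus G)''$ computes an $(n+1)$-extension. Indeed, keep the values of $G$ and color the sets of rank $n+1$ according to (\ref{eq:rule}), in the order of their codes. When $s$ is reached, we have to decide whether
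$$
\forall F\prec s\;\forall m\;\exists x>m\;\bigl(x\in B_s\cap A(F)\bigr),
$$
where $F$ ranges over codes of finite families. This is a $\Pi^0_2$ question relative to $P\oplus G$, whose parameters are $s$ and the finite list of colors already assigned at rank $n+1$. So $(P\oplus G)''$ answers it.

Now $C$ is a $0$-extension, $Y^{[0]}=P$, and $Y^{[2n+2]}=(Y^{[2n]})''$. It follows by induction on $n$ that
\begin{center}
some machine with oracle $Y^{[2n]}$ computes the join of $P$ and an $n$-extension.
\end{center}
The induction is permitted because this statement quantifies over machines and not over sets, and so is arithmetical in $Y$. For the same reason, the union $D$ of the extensions so computed exists by arithmetical comprehension. It extends $C$ and satisfies (\ref{eq:rule}) at every small set.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

The computability-theoretic bounds of \cite{CZ} come out of the same arguments. In the last proof, a machine for $n+1$ is found effectively from $n$ and a machine for $n$, so $D\leq_T(M\oplus C)^{(\omega)}$. The homogeneous set of Section \ref{sec:comb} is computable from $M\oplus D$, and hence from $(M\oplus C)^{(\omega)}$. In the other direction, Theorem \ref{thm:lower} with $X=\emptyset$ gives a computable coloring each of whose infinite homogeneous sets computes $0^{(\omega)}$.

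\section{Conclusion and Future Research}

Each half of the equivalence between $\RT(!\omega)$ and $\ACA_0^+$ comes from one feature of exactly large sets. Such a set has room for two blocks whose length grows with its minimum, and this lets one coloring stabilize the approximations to all finite jumps together. On the other hand, its minimum fixes the number of elements still to be chosen, and this lets the recursion (\ref{eq:rule}) finish in $\omega$ levels.

We have treated only the case of $\omega$. It would be interesting to know whether the pigeonhole argument also shortens the lower bounds of \cite{CVZ} for exactly $\alpha$-large sets. There the blocks no longer have a fixed length, and the approximations must be made coherent at limit levels.

\end{document}
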